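\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dcb}{d_{\mathrm{cb}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\begin{center}
\LARGE\textbf{Perturbations of non-nuclear C$^*$-algebras and intermediate
C$^*$-subalgebras of infinite index}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent\textsc{Abstract.}
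We prove a perturbation theorem for separable C$^*$-algebras without assuming
nuclearity. Two separable C$^*$-subalgebras with weak expectations are
unitarily equivalent if their commutant distance is less than one, and this
constant is optimal. It follows that an intermediate C$^*$-subalgebra of an
inclusion $C\subset D$ with a conditional expectation, if separable and nuclear
relative to $C$, is unitarily equivalent to every intermediate
C$^*$-subalgebra at complete distance less than $1/\sqrt2$. The index may be
infinite and $C$ may be non-nuclear. By the same method, any two sufficiently
close separable unital C$^*$-algebras have isomorphic uniform tracial
completions.

\section{Introduction}

Kadison and Kastler \cite{KK} compared operator algebras through their unit
balls and asked whether algebras at a small distance are unitarily equivalent.
For injective von Neumann algebras the answer has long been known to be yes
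(see Christensen \cite{Ch3}), and a recent preprint of OpenAI \cite{OA1}
extends this to all von Neumann algebras. For C$^*$-algebras some hypothesis
is necessary. Choi and Christensen \cite{CC} found non-separable
counterexamples, and separable ones appear in \cite{OA2}. The principal
positive result is due to Christensen, Sinclair, Smith, White and Winter
\cite{CSSWW}: a separable nuclear C$^*$-algebra on a separable Hilbert space is
unitarily equivalent to every C$^*$-algebra within distance $10^{-11}$.

Here we give a criterion for unitary equivalence in which no amenability
occurs. For C$^*$-subalgebras $A$ and $B$ of $D$, let
$\delta_D(A,B)\in[0,1]$ measure the distance between their relative commutants
in all von Neumann algebras into which $D$ maps. Our main theorem
(Theorem \ref{thm:main}) says that separable $A$ and $B$ with weak expectations
are unitarily equivalent whenever $\delta_D(A,B)<1$. It applies to intermediate
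C$^*$-subalgebras which are nuclear relative to the bottom algebra, and there
closeness in the usual sense suffices (Theorem \ref{thm:intermediate}). It
applies to all separable C$^*$-algebras with the weak expectation property, if
the distance is taken after tensoring with $C^*(\mathbb{F}_\infty)$
(Corollary \ref{cor:wep}). A tracial variant of the proof, combined with
\cite{OA1}, shows that the uniform tracial completion of an arbitrary separable
unital C$^*$-algebra is unchanged by small perturbations
(Theorem \ref{thm:trace}).

Our starting point is the work of Ino and Watatani \cite{IW}, who treated
non-nuclear intermediate C$^*$-subalgebras for inclusions of finite index.
Dickson \cite{Di} obtained a constant independent of the index. Ino \cite{Ino}
treated crossed products by discrete amenable groups, assuming a conditional
expectation onto the nearby algebra. Like these papers and \cite{CSSWW}, we use
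Christensen's idea of producing a $*$-homomorphism by moving a Jones projection
into a commutant. We finish with an Elliott intertwining \cite{El} in which,
as in \cite{CSSWW}, the unitaries converge strongly. The new step is a
symmetric relation between $*$-homomorphisms of $A$ and of $B$ which is
preserved by composition and determines each side from the other. Its proof
uses homotopies of projections, in the spirit of Khoshkam's comparison of
K-groups \cite{Kh}, in place of norm estimates. For this reason errors do not
accumulate and we reach the constant one.

We do not decide whether some separable non-nuclear C$^*$-algebra is unitarily
equivalent to all its neighbours in the original metric, with no further
condition on them. The preprint \cite{OA1} is used only for the last assertion
of Theorem \ref{thm:intermediate} and for Theorem \ref{thm:trace}.

\section{Metrics and expectations for C$^*$-subalgebras}

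All C$^*$-algebras, C$^*$-subalgebras and $*$-homomorphisms are unital. We
abbreviate ``unital completely positive'' to ucp. A \emph{symmetry} is a
self-adjoint unitary. If $A\subset D$, we regard $A^{**}$ as a subalgebra of
$D^{**}$. For C$^*$-subalgebras $A$ and $B$ of $D$, let $d(A,B)$ be the
Hausdorff distance of their unit balls, and put
\[
\dcb(A,B)=\sup_n d(M_n(A),M_n(B)).
\]
By the Kaplansky density theorem and weak compactness, neither distance
increases when we pass to $A^{**}$ and $B^{**}$.

\begin{defn}
The \emph{commutant distance} $\delta_D(A,B)$ is the least $\delta\ge0$ with
the following property. If $\pi$ is a $*$-homomorphism of $D$ into a von
Neumann algebra $L$ and $y$ is a symmetry in one of $\pi(A)'\cap L$ and
$\pi(B)'\cap L$, then the other contains an element $h$ with
$\|h-y\|\le\delta$.
\end{defn}

We may take $h$ self-adjoint. The choice $h=0$ shows that
$\delta_D(A,B)\le1$ for all $A$ and $B$.

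Two self-adjoint elements $x$ and $y$ are called \emph{aligned} if $xy+yx$ is
positive and invertible. The next lemma is an operator form of the classical
inertia theorem. A vector $\eta$ in a Hilbert module is a \emph{unit vector}
if $\ip\eta\eta=1$, and then $\eta\eta^*$ denotes the projection
$\zeta\mapsto\eta\ip\eta\zeta$.

\begin{lemma}\label{lem:aligned}
\begin{enumerate}
\item If $y$ is a symmetry, $x=x^*$ and $\|x-y\|<1$, then $x$ is aligned with
$y$.
\item If $x$ is aligned with $y$, then $x$ is invertible and $\sgn x$ is
aligned with $y$.
\item If $x$ and $x'$ are both aligned with $y$, then $\sgn x$ and $\sgn x'$
are conjugate by a unitary in $C^*(x,x')$.
\item For projections $p$ and $q$, the symmetries $2p-1$ and $2q-1$ are
aligned if and only if $\|p-q\|<1/\sqrt2$.
\item Let $\eta$ be a unit vector and $p$ a projection with
$\|p-\eta\eta^*\|<1/\sqrt2$. Put $t=\ip\eta{p\eta}^{1/2}$. Then $t^2\ge\mu$
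for a number $\mu>1/2$, and $\xi=p\eta t^{-1}$ is a unit vector with
$\xi\xi^*=p$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $xy+yx\ge2-2\|x-y\|$. An element aligned with $y$ has no
approximate null vectors, so it is invertible. The elements aligned with $y$
form a convex cone, which is closed under inversion because
$x^{-1}y+yx^{-1}=x^{-1}(xy+yx)x^{-1}$. Hence (2) follows from
\[
\sgn x=\frac2\pi\int_0^\infty(x+s^2x^{-1})^{-1}\,ds .
\]
In (3), $s\mapsto\sgn((1-s)x+sx')$ is a continuous path of symmetries in
$C^*(x,x')$. In (4), the anticommutator equals $2-4(p-q)^2$. In (5), put
$q=\eta\eta^*$. Then $\|1-t^2\|=\|(1-p)q\|^2\le\|p-q\|^2<1/2$. Moreover
$\xi\xi^*\le p$, and $\xi t^2\xi^*=pqp$ is invertible in the corner of $p$.
Thus $\xi\xi^*=p$.
\end{proof}

\begin{defn}
A \emph{weak expectation} of $D$ onto a C$^*$-subalgebra $A$ is a ucp map
$D\to A^{**}$ which is the identity on $A$. An algebra $A\subset B(H)$ has the
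\emph{weak expectation property} (WEP) if there is a weak expectation of $B(H)$
onto $A$.
\end{defn}

A weak expectation extends to a normal conditional expectation
$D^{**}\to A^{**}$. Conversely, any conditional expectation
$D^{**}\to A^{**}$ restricts to a weak expectation. We shall quote three
results.

\begin{enumerate}
\item[(Q1)] (Christensen--Sinclair \cite{CS}; see also Pisier \cite{Pi}.) If a
von Neumann subalgebra $M\subset L$ is the range of a completely bounded
projection on $L$, then there is a conditional expectation of $L$ onto $M$,
not necessarily normal.
\item[(Q2)] (Kirchberg \cite{Ki}.) The algebraic tensor product of $B(H)$ and
the full group C$^*$-algebra $C^*(\mathbb{F}_\infty)$ has only one
C$^*$-norm.
\item[(Q3)] (OpenAI \cite{OA1}.) For each $\eps>0$ there is $\gamma>0$ such
that any von Neumann algebras $M$ and $N$ on a Hilbert space with
$d(M,N)<\gamma$ satisfy $wMw^*=N$ for a unitary $w$ with $\|w-1\|<\eps$.
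\end{enumerate}

\begin{lemma}\label{lem:expectation}
Let $M$ and $N$ be von Neumann subalgebras of $L$ with $\gamma=\dcb(M,N)<1$,
and let $E:L\to N$ be a conditional expectation. Then $\|E(e)\|>1/2$ for each
non-zero projection $e\in M$, we have $E(M)=N$, and there is a conditional
expectation of $L$ onto $M$.

In particular, if $A,B\subset D$ satisfy $\dcb(A,B)<1$ and one of them has a
weak expectation, then so does the other.
\end{lemma}

\begin{proof}
We write $E$ also for its matrix amplifications. Let $e\in M_n(M)$ be a
non-zero projection and $s=2e-1$. Take a self-adjoint contraction
$b\in M_n(N)$ with $\|b-s\|\le\gamma$. Then $bs+sb\ge2(1-\gamma)$, and so
\[
bE(s)+E(s)b\ge2(1-\gamma).
\]
Hence $|E(s)|\ge1-\gamma$. By Lemma \ref{lem:aligned}(3), $\sgn E(s)$ is
conjugate to $s\ne-1$. Thus the spectrum of $E(s)$ meets $[1-\gamma,1]$, which
gives $\|E(e)\|>1/2$.

Let $x\in M_n(M)$ be a self-adjoint contraction with $1$ in its spectrum. For
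$e=\chi_{[1-\eps,1]}(x)$ we have $x\ge2e-1-\eps$, so $\|E(x)\|\ge1-\gamma$.
The usual $2\times2$ matrix argument now gives $\|E(x)\|\ge(1-\gamma)\|x\|$
for all $x\in M_n(M)$. So $E(M)$ is closed. Each contraction in $N$ is within
$\gamma<1$ of $E(M)$, whence $E(M)=N$. Therefore $(E|_M)^{-1}\circ E$ is a
completely bounded projection onto $M$, and (Q1) applies. For the last
assertion take $L=D^{**}$.
\end{proof}

\begin{lemma}\label{lem:bidual}
For each $\eps>0$ there is $\gamma>0$ with the following property. If
$d(A,B)<\gamma$, then $\dcb(A,B)<\eps$ and there is a $*$-isomorphism
$\theta:A^{**}\to B^{**}$ with $d(\theta(A),B)<\eps$.
\end{lemma}

\begin{proof}
In the universal representation of $C^*(A,B)$, (Q3) gives a unitary $w$ with
$wA^{**}w^*=B^{**}$ and $\|w-1\|<\eps/5$. By the Hahn--Banach theorem, an
element of $M_n(A)$ has the same distance from the unit balls of $M_n(B)$ and
$M_n(B^{**})$, and likewise with $A$ and $B$ exchanged. Hence
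$\dcb(A,B)\le2\eps/5$, and $\theta=\Ad w$ satisfies
$d(\theta(A),B)\le4\eps/5$.
\end{proof}

Let $E:A\to C$ be a conditional expectation. Let $\cE$ be the Hilbert
$C$-module obtained from $A$ with the inner product $E(x^*y)$, let $\cE^\infty$
be the direct sum of countably many copies of it, and let $\lambda$ be the left
action of $A$. The following notion is the C$^*$-form of Popa's relative
amenability \cite{Po}; compare Hasegawa \cite{Ha}.

\begin{defn}
We say that $A$ is \emph{nuclear relative to $C$} (with respect to $E$) if
there is a net of unit vectors $\xi_i\in\cE^\infty\otimes_CA$ such that
$\|\lambda(a)\xi_i-\xi_ia\|\to0$ for all $a\in A$. Equivalently,
$\ip{\xi_i}{\lambda(a)\xi_i}\to a$ for all $a\in A$.
\end{defn}

\begin{exam}\label{exam}
(1) If $E$ has a finite quasi-basis $\{u_k\}$, the single vector
$\sum_ku_k\otimes u_k^*(\mathrm{Index}\,E)^{-1/2}$ will do.

(2) A nuclear C$^*$-algebra $P$ is nuclear relative to $\mathbb{C}$ with
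respect to any faithful state. Indeed, its identity map factors approximately
through matrix algebras, and completely positive maps $P\to M_n$ are limits of
compressions of multiples of a faithful representation. Consequently
$C\otimes P$ is nuclear relative to $C$ for every $C$.

(3) If a discrete amenable group $G$ acts on $C$, then $C\rtimes G$ is nuclear
relative to $C$. Take $|F|^{-1/2}\sum_{g\in F}u_g\otimes u_g^*$ for F{\o}lner
sets $F$. The same formula, with $F\subset\Gamma/\Lambda$, applies to
$C^*_r(\Lambda)\subset C^*_r(\Gamma)$ when $\Lambda$ is co-amenable in
$\Gamma$.
\end{exam}

The last two lemmas of this section estimate the commutant distance by
Hausdorff distances.

\begin{lemma}\label{lem:relative}
Let $A$ and $B$ be intermediate $\mathrm{C}^*$-subalgebras of $C\subset D$.
Suppose that $A$ is separable and nuclear relative to $C$ with respect to a
conditional expectation $E:A\to C$ which extends to a ucp map
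$\tilde E:D\to C^{**}$. If $\gamma=\dcb(A,B)<1/\sqrt2$, then $A$ and $B$ have
weak expectations and
\[
\delta_D(A,B)\le2\gamma\sqrt{1-\gamma^2}<1 .
\]
\end{lemma}

\begin{proof}
We may assume that each $\xi_i$ has finitely many non-zero components, each a
finite sum $\sum_kx_k\otimes y_k$. Adding the maps
$x\mapsto\sum_{k,l}y_k^*\tilde E(x_k^*xx_l)y_l$ over the components, we get a
ucp map $D\to A^{**}$ which extends $a\mapsto\ip{\xi_i}{\lambda(a)\xi_i}$. A
cluster point of these maps is a weak expectation onto $A$. By
Lemma \ref{lem:expectation}, $B$ has a weak expectation too. Let
$E_B:D^{**}\to B^{**}$ be its normal extension.

By Kasparov's stabilization theorem, $\cE^\infty$ is a direct summand of
$\ell^2(C)$. So we may view $\xi_i$ as a column over $A$ with
$\xi_i^*\xi_i=1$, and $\lambda(a)$ as a matrix over $C$. Let $\pi:D\to L$ be a
$*$-homomorphism into a von Neumann algebra. We extend it normally to $D^{**}$
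and omit it from the notation. Let $y\in B'\cap L$ be a symmetry, acting
diagonally on columns, and let $h\in L$ be a weak cluster point of the
self-adjoint contractions $h_i=\xi_i^*y\xi_i$. Since $y$ commutes with
$\lambda(A)$, we have $\|[h_i,a]\|\to0$ for $a\in A$, and so $h\in A'\cap L$.
Approximating $\xi_i$ by columns over $B$, we obtain
\[
2-(h_iy+yh_i)=(y\xi_i-\xi_iy)^*(y\xi_i-\xi_iy)\le4\gamma^2 .
\]
Put $\kappa=1-2\gamma^2>0$. Then $hy+yh\ge2\kappa$, and hence
\begin{equation}\label{eq:kappa}
(\kappa h-y)^2\le1-\kappa^2=4\gamma^2(1-\gamma^2).
\end{equation}

For the other direction we construct a $*$-isomorphism
$\theta:A^{**}\to B^{**}$ fixing $C$. Let $X$ be the self-dual Hilbert
$B^{**}$-module associated with $E_B$, and $\eta$ the class of $1$. Then
$\cL(X)$ is a von Neumann algebra in which $D^{**}$ acts normally \cite{Pa},
and $b\eta=\eta b$ for $b\in B$. Apply the preceding paragraph to
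$y=2\eta\eta^*-1$ and put $p=(1+\sgn h)/2$. This projection commutes with
$A^{**}$, and $\|p-\eta\eta^*\|<1/\sqrt2$ by Lemma \ref{lem:aligned}. Take
$t$, $\mu$ and $\xi$ as in Lemma \ref{lem:aligned}(5). Then
$\theta(a)=\ip\xi{a\xi}$ is a normal $*$-homomorphism $A^{**}\to B^{**}$. It
fixes $C$, because $C$ commutes with $p$, $\eta$ and $t$. Furthermore
\[
E_B(a)=t\theta(a)t+R(a),\qquad R(a)=\ip{(1-p)\eta}{a(1-p)\eta},
\]
for $a\in A^{**}$, and $\|R\|\le1-\mu<1/2$. By Lemma \ref{lem:expectation},
$\theta$ annihilates no non-zero projection, so it is isometric. Thus the maps
\[
A^{**}\ni a\mapsto t\theta(a)t+sR(a)\in B^{**},\qquad0\le s\le1,
\]
are all bounded below by $2\mu-1>0$. For $s=1$ the map is onto by
Lemma \ref{lem:expectation}. By the method of continuity it is onto for $s=0$.
Hence $\theta$ is onto.

The columns $\theta(\xi_i)$ over $B^{**}$ satisfy
$\|\lambda(a)\theta(\xi_i)-\theta(\xi_i)\theta(a)\|\to0$ for $a\in A$. So if
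$y\in A'\cap L$ is a symmetry, a weak cluster point $h$ of
$\theta(\xi_i)^*y\theta(\xi_i)$ commutes with $\theta(A)$, and therefore with
$B$. As $\dcb(A^{**},B^{**})\le\gamma$, the estimate \eqref{eq:kappa} holds
again.
\end{proof}

\begin{lemma}\label{lem:free}
Let $A,B\subset B(H)$ and $P=C^*(\mathbb{F}_\infty)$. Put
$\gamma=d(A\otimes P,B\otimes P)$, computed in the minimal tensor product
$B(H)\otimes P$. Then $\dcb(A,B)\le\gamma$ and $\delta_{B(H)}(A,B)\le\gamma$.
\end{lemma}

\begin{proof}
The first inequality holds because $M_n$ is a quotient of $P$. Let
$\pi:B(H)\to L$ be a $*$-homomorphism, $y\in\pi(B)'\cap L$ a symmetry and
$M=\pi(A)'\cap L$. Represent $L$ with infinite multiplicity. Then $M'$ is
generated by $\pi(A)$ and $L'$. Any finite subset of $L'$ lies in the range of
a $*$-homomorphism $\sigma:P\to L'$, and $\pi\times\sigma$ is continuous on
$B(H)\otimes P$ by (Q2). Since $y$ commutes with
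$(\pi\times\sigma)(B\otimes P)$, each contraction $x$ in
$(\pi\times\sigma)(A\otimes P)$ satisfies $\|[y,x]\|\le2\gamma$. By Kaplansky
density this holds for all contractions $x\in M'$.

The rest is the proof of Arveson's distance formula \cite{Ar}. A normal
functional $f$ on $L$ of norm one has the form $f(x)=\ip{\zeta'}{x\zeta}$ with
unit vectors $\zeta,\zeta'$. Suppose that $f|_M=0$, and let $e\in M'$ be the
projection onto $\overline{M\zeta}$. Then $e\zeta'=0$, so
\[
|f(y)|\le\|(1-e)ye\|\le\tfrac12\|[y,2e-1]\|\le\gamma .
\]
Hence $\dist(y,M)\le\gamma$. The roles of $A$ and $B$ can be exchanged.
\end{proof}

\section{Perturbations}

We first introduce a reduced power which remembers a representation. Let $Z$
be a C$^*$-algebra with a fixed, possibly non-faithful, representation on a
Hilbert space $K$. For a filter $\cF$ on a set $I$, put
\[
Z_\cF=\frac{\{(z_i)\in\ell^\infty(I,Z):\ z_i\text{ converges $*$-strongly on
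$K$ along }\cF\}}{\{(z_i):\ \lim_\cF\|z_i\|=0\}} .
\]
This C$^*$-algebra contains $Z$, and we represent it on $K$ by taking limits.
Its unitaries are given by families of unitaries of $Z$. We say that a property
holds for \emph{almost all} $i$ if it holds on a set in $\cF$. If $\cG$ is a
filter on $J$, then $\cG\cF$ denotes the filter of those subsets of $J\times I$
whose section at $j$ belongs to $\cF$ for almost all $j$. Choosing bounded
representatives gives an embedding $(Z_\cF)_\cG\subset Z_{\cG\cF}$ which is
compatible with the representations.

A \emph{$D$-$Z$ module} is a Hilbert $Z$-module $X$ with a $*$-homomorphism
$D\to\cL(X)$. We represent $\cL(X\oplus Z)$ on $(X\oplus Z)\otimes_ZK$. The
diagonal corners of $\cL(X\oplus Z)_\cF$ are $\cL(X)_\cF$ and $Z_\cF$. An
off-diagonal corner is a $D$-$Z_\cF$ module $X_\cF\supset X$ on which
$\cL(X)_\cF$ acts.

From now on $A$ and $B$ are C$^*$-subalgebras of $D\subset B(H)$, and all three
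are represented on $H$.

\begin{lemma}\label{lem:convex}
\begin{enumerate}
\item Let $X$ be a $D$-$Z$ module and let $y_0,\dots,y_m\in\cL(X)$ be
symmetries commuting with $B$. Then there are a filter $\cF$ and self-adjoint
elements $h_0,\dots,h_m\in\cL(X)_\cF$ commuting with $A$ such that
$\|h_k-y_k\|\le\delta_D(A,B)$.
\item If $B$ has a weak expectation, then there are a filter $\cF$ and a ucp
map $\Phi:D\to B_\cF$ which is the identity on $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\delta=\delta_D(A,B)$. There is a self-adjoint $r_k\in\cL(X)^{**}$ of
norm at most $\delta$ such that $y_k+r_k$ commutes with $A$. Let
$F\subset A$ and $\Omega\subset X\otimes_ZK$ be finite. As $r$ runs over the
self-adjoint elements of $\cL(X)$ of norm at most $\delta$, the tuples
\[
\bigl(([y_k+r,a])_{a\in F},\ ((r-r_k)\zeta)_{\zeta\in\Omega}\bigr)
\]
form a convex set. Letting $r\to r_k$ weak$^*$, we see that $0$ is in its weak
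closure, and hence in its norm closure. For $i=(F,\Omega,\eps)$ choose
$r=r_{k,i}$ making all entries smaller than $\eps$. Let $\cF$ be the tail
filter of this directed set and put $h_k=(y_k+r_{k,i})_i$.

(2) Let $E:D\to B^{**}$ be a weak expectation. Let $V\subset D$ be a
finite-dimensional operator system, $S$ a finite set of contractive matrices
over $V$, and $\Omega\subset H$ a finite set. Consider the $*$-preserving
linear maps $T:V\to B$ which fix $V\cap B$, together with contractive matrices
$b_x$ over $B$ for $x\in S$. The tuples
\[
\bigl((T(x)-b_x)_{x\in S},\
((T(x)-E(x))\zeta)_{x\in S\cap V,\,\zeta\in\Omega}\bigr)
\]
form a convex set. Letting $T\to E|_V$ and $b_x\to E(x)$ weak$^*$, we again
find $0$ in its norm closure. For $i=(V,S,\Omega,\eps)$ choose $T_i$ making
all entries smaller than $\eps$. For each $x\in D$, the elements $T_i(x)$ are
defined and bounded for large $i$, and they converge $*$-strongly on $H$. The
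map $\Phi(x)=(T_i(x))_i$ fixes $B$ and is completely contractive, so it is ucp.
\end{proof}

\begin{defn}
Two $*$-homomorphisms $\rho:A\to Z$ and $\sigma:B\to Z$ are \emph{linked} if
there are a $D$-$Z$ module $X$ and unit vectors $\xi,\eta\in X$ such that
\[
a\xi=\xi\rho(a)\quad(a\in A),\qquad b\eta=\eta\sigma(b)\quad(b\in B),\qquad
\|\xi\xi^*-\eta\eta^*\|<1/\sqrt2 .
\]
\end{defn}

Then $\xi\xi^*$ commutes with $A$ and $\eta\eta^*$ commutes with $B$. The
definition is symmetric in $A$ and $B$, and it has two immediate consequences.
\begin{enumerate}
\item[(L1)] The inclusions of $A$ and $B$ into $D$ are linked. Take $X=D$ and
$\xi=\eta=1$.
\item[(L2)] If $\rho$ and $\sigma$ are linked and $\chi:Z\to Z'$ is any
$*$-homomorphism, then $\chi\circ\rho$ and $\chi\circ\sigma$ are linked. Take
$X\otimes_\chi Z'$.
\end{enumerate}

The proof of the main theorem rests on the following existence and uniqueness
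lemmas.

\begin{lemma}\label{lem:existence}
Suppose that $\delta_D(A,B)<1$ and that $B$ has a weak expectation. Then there
are a filter $\cF$ and a $*$-homomorphism $\phi:A\to B_\cF$ which is linked to
the inclusion $B\to B_\cF$ and fixes $A\cap B$.
\end{lemma}

\begin{proof}
Take $\Phi:D\to Z=B_{\cF_0}$ from Lemma \ref{lem:convex}(2). Let $X$ be its
Stinespring $D$-$Z$ module, with the unit vector $\eta$ satisfying
$\Phi(x)=\ip\eta{x\eta}$. Since $\Phi$ fixes $B$, we have $b\eta=\eta b$ for
$b\in B$. So $y=2\eta\eta^*-1$ commutes with $B$. Lemma \ref{lem:convex}(1)
gives a self-adjoint $h\in\cL(X)_\cG$ commuting with $A$ such that
$\|h-y\|<1$. By Lemma \ref{lem:aligned}, the projection $p=(1+\sgn h)/2$
satisfies $\|p-\eta\eta^*\|<1/\sqrt2$, and $p=\xi\xi^*$ with
$\xi=p\eta t^{-1}\in X_\cG$. As $p$ commutes with $A$, the formula
$\phi(a)=\ip\xi{a\xi}$ defines a $*$-homomorphism into
$Z_\cG\subset B_{\cG\cF_0}$ with $a\xi=\xi\phi(a)$. Elements of $A\cap B$
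commute with $p$, $\eta$ and $t$, so $\phi$ fixes them.
\end{proof}

\begin{lemma}\label{lem:uniqueness}
Suppose that $\delta_D(A,B)<1$, and let $Z$ be a $\mathrm{C}^*$-algebra with a
fixed representation. If $\rho_1,\rho_2:A\to Z$ are linked to the same
$\sigma:B\to Z$, then there are a filter $\cF$ and a unitary $z\in Z_\cF$ with
$\rho_2=\Ad z\circ\rho_1$.
\end{lemma}

\begin{proof}
Let $(X_l,\xi_l,\eta_l)$ link $\rho_l$ to $\sigma$, and put
$X=X_1\oplus X_2$. The unit vectors
$\eta(s)=(\cos s)\eta_1+(\sin s)\eta_2$ satisfy $b\eta(s)=\eta(s)\sigma(b)$.
Hence the symmetries $2\eta(s)\eta(s)^*-1$, $0\le s\le\pi/2$, form a
continuous path in the commutant of $B$. Choose $y_0,\dots,y_m$ on this path
such that
\[
y_0=2\eta_1\eta_1^*-1,\qquad y_m=2\eta_2\eta_2^*-1,\qquad
\|y_k-y_{k+1}\|<1-\delta_D(A,B).
\]
Take $h_0,\dots,h_m\in\cL(X)_\cF$ from Lemma \ref{lem:convex}(1). All terms of
the sequence
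\[
2\xi_1\xi_1^*-1,\quad h_0,\quad h_1,\quad\dots,\quad h_m,\quad2\xi_2\xi_2^*-1
\]
commute with $A$. By Lemma \ref{lem:aligned}(1) and (4), the first two are
aligned with $y_0$, the terms $h_k$ and $h_{k+1}$ are aligned with $y_k$, and
the last two are aligned with $y_m$. Repeated use of
Lemma \ref{lem:aligned}(3) gives a unitary $v\in\cL(X)_\cF$ commuting with $A$
such that $v\xi_1\xi_1^*v^*=\xi_2\xi_2^*$. Then $z=\ip{\xi_2}{v\xi_1}$ is a
unitary in $Z_\cF$, and
\[
z\rho_1(a)=\ip{\xi_2}{va\xi_1}=\ip{a^*\xi_2}{v\xi_1}=\rho_2(a)z,
\qquad a\in A. \qedhere
\]
\end{proof}

We come to the main theorem. Since $\delta_D\le1$ always holds, its constant
cannot be improved.

\begin{thm}\label{thm:main}
Let $D$ be a $\mathrm{C}^*$-algebra on a separable Hilbert space $H$, and let
$A$ and $B$ be separable $\mathrm{C}^*$-subalgebras of $D$ with weak
expectations. If $\delta_D(A,B)<1$, then there is a unitary $u\in D''$ such
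that
\[
uAu^*=B .
\]
We can arrange that $\Ad u|_A$ is a pointwise norm limit of inner automorphisms
of $D$ and, given a finite set $F\subset A\cap B$ and $\eps>0$, that
$\|[u,a]\|<\eps$ for $a\in F$.
\end{thm}

\begin{proof}
Take $\phi:A\to B_\cF$ from Lemma \ref{lem:existence}. By (L1) and (L2), both
$\phi$ and the inclusion of $A$, regarded as maps into $D_\cF$, are linked to
the inclusion of $B$. Apply Lemma \ref{lem:uniqueness} and replace $\cF$ by the
resulting iterated filter. We obtain a unitary $(x_i)\in D_\cF$ with
$\phi(a)=(x_iax_i^*)_i$. In the same way we find a filter $\cG$ and a unitary
$(w_j)\in D_\cG$ such that $\psi(b)=(w_jbw_j^*)_j$ defines a $*$-homomorphism
$\psi:B\to A_\cG$ linked to the inclusion of $A$. We take all $x_i$ and $w_j$
unitary. In particular:
\begin{enumerate}
\item[(a)] $\lim_\cF\dist(x_iax_i^*,B)=0$ and
$\lim_\cG\dist(w_jbw_j^*,A)=0$ for $a\in A$ and $b\in B$.
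\end{enumerate}

Let $\cN_A=U(A)\,U(A'\cap D'')$ and $\cN_B=U(B)\,U(B'\cap D'')$, where
$U(\cdot)$ is the unitary group. These groups normalize $A$ and $B$
respectively. We claim the following.
\begin{enumerate}
\item[(b)] Let $S\subset A$ and $\Omega\subset H$ be finite and let
$\eps'>0$. For almost all $i$, and then for almost all $j$, there is
$z\in\cN_A$ such that $c=zw_jx_i$ satisfies $\|[c,a]\|<\eps'$ for $a\in S$ and
$\|c\zeta-\zeta\|<\eps'$ for $\zeta\in\Omega$.
\item[(b$'$)] The same holds for finite $S\subset B$, with the roles of $i$
and $j$ exchanged, for $c'=z'x_iw_j$ with $z'\in\cN_B$.
\end{enumerate}
Indeed, $\psi(b)$ acts on $H$ as $WbW^*$, where $W=\lim_\cG w_j$. So $\psi$
preserves $*$-strong convergence and induces a $*$-homomorphism
$\tilde\psi:B_\cF\to(A_\cG)_\cF\subset A_{\cF\cG}$. By (L2), the map
\[
\tilde\psi\circ\phi:a\mapsto(w_jx_iax_i^*w_j^*)_{i,j}
\]
is linked to $\psi:B\to A_{\cF\cG}$. So is the inclusion of $A$.
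Lemma \ref{lem:uniqueness} gives a filter $\mathcal{K}$ and unitaries
$z_{kij}\in A$ such that, along $\mathcal{K}\cF\cG$, the unitaries
$z_{kij}w_jx_i$ commute with $A$ asymptotically in norm and converge
$*$-strongly. Their limit $c_0$ is a unitary in $A'\cap D''$. Thus
$c_0^*z_{kij}w_jx_i$ still commutes with $A$ asymptotically, and it tends to
$1$ strongly. Fixing a suitable $k$ and putting $z=c_0^*z_{kij}$, we get (b).
The proof of (b$'$) is symmetric.

Let $(a_n)$, $(b_n)$ and $(\zeta_n)$ be dense sequences in $A$, $B$ and $H$,
and put $\eps_n=2^{-n}\eps/5$. We construct increasing finite sets
$F_n\subset A$ and $G_n\subset B$ with $a_n\in F_n$ and $b_n\in G_n$, and
unitaries
\[
U_n=v_n'x_{i_n}v_n,\qquad V_n=v_n'w_{j_n}^*v_{n+1}
\qquad(v_n\in\cN_A,\ v_n'\in\cN_B),
\]
such that $c_n=V_n^*U_n$ and $c_n'=U_{n+1}V_n^*$ have the following
properties.
\begin{enumerate}
\item[$(1_n)$] $\|[c_n,a]\|<\eps_n$ and $\dist(U_naU_n^*,G_n)<\eps_n$ for
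$a\in F_n$, and $\|c_n\zeta-\zeta\|<\eps_n$ for
$\zeta\in\Omega_n=\{\zeta_k,V_{n-1}^*\zeta_k:k\le n\}$.
\item[$(2_n)$] $\|[c_n',b]\|<\eps_n$ and $\dist(V_n^*bV_n,F_{n+1})<\eps_n$ for
$b\in G_n$, and $\|c_n'\zeta-\zeta\|<\eps_n$ for
$\zeta\in\Omega_n'=\{\zeta_k,U_n\zeta_k:k\le n\}$.
\end{enumerate}

Start with $v_1=v_1'=V_0=1$ and $F_1=F\cup\{a_1\}$. Suppose that $v_n$,
$V_{n-1}$ and $F_n$ are known. Choose $i_n$ among the indices $i$ given by (b)
for $(v_nF_nv_n^*,v_n\Omega_n,\eps_n)$, and, using (a), such that
$\dist(x_{i_n}v_nav_n^*x_{i_n}^*,B)<\eps_n$ for $a\in F_n$. For $n=1$ we also
require $\|[x_{i_1},a]\|<\eps_1$ for $a\in F$, which is possible since $\phi$
fixes $A\cap B$. For $n>1$ we also require that the instance of (b$'$) used to
choose $j_{n-1}$ provide an element $z'$ for the pair $(j_{n-1},i_n)$, and we
put $v_n'=v_{n-1}'z'$. Each requirement holds for almost all $i$. Now $U_n$ is
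defined, and we choose $G_n$ as in $(1_n)$.

Next choose $j_n$ among the indices $j$ given by (b$'$) for
$(v_n'^*G_nv_n',v_n'^*\Omega_n',\eps_n)$, such that
$\dist(w_{j_n}v_n'^*bv_n'w_{j_n}^*,A)<\eps_n$ for $b\in G_n$, and such that the
instance of (b) used to choose $i_n$ provides an element $z$ for $(i_n,j_n)$.
Put $v_{n+1}=z^*v_n$. Now $V_n$ is defined, and we choose $F_{n+1}$ as in
$(2_n)$. With the elements $z$ and $z'$ belonging to the respective pairs of
indices,
\[
c_n=v_n^*(zw_{j_n}x_{i_n})v_n,\qquad c_n'=v_n'(z'x_{i_{n+1}}w_{j_n})v_n'^* ,
\]
so $(1_n)$ and $(2_n)$ hold for every $n$.

We have $V_n=U_nc_n^*$ and $U_{n+1}=c_n'V_n$. Hence for $k\le n$
\begin{align*}
\|(V_n-U_n)\zeta_k\|&<\eps_n, & \|(U_{n+1}-V_n)\zeta_k\|&<3\eps_n,\\
\|(U_{n+1}^*-V_n^*)\zeta_k\|&<\eps_n, &
\|(V_{n+1}^*-U_{n+1}^*)\zeta_k\|&<3\eps_n .
\end{align*}
So $U_n$ and $V_n$ converge $*$-strongly to the same unitary $u\in D''$. From
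$U_{n+1}=c_n'U_nc_n^*$ and $V_{n+1}^*=c_{n+1}V_n^*c_n'^*$ we get, for
$a\in F_n$ and $b\in G_n$,
\begin{equation}\label{eq:cauchy}
\|U_{n+1}aU_{n+1}^*-U_naU_n^*\|<4\eps_n,\qquad
\|V_{n+1}^*bV_{n+1}-V_n^*bV_n\|<4\eps_n .
\end{equation}
Therefore $U_naU_n^*\to uau^*$ and $V_n^*bV_n\to u^*bu$ in norm for all
$a\in A$ and $b\in B$. By $(1_n)$ and $(2_n)$ we have $uAu^*\subset B$ and
$u^*Bu\subset A$, so $uAu^*=B$.

For $a\in F$, \eqref{eq:cauchy} gives
$\|uau^*-a\|<\eps_1+4\sum_n\eps_n<\eps$. Finally, replacing $v_n$ and $v_n'$ by
their factors in $U(A)$ and $U(B)$ turns $U_n$ into a unitary of $D$ and
changes $\Ad U_n$ on $F_n$ by at most $2\eps_n$.
\end{proof}

For intermediate C$^*$-subalgebras we obtain the following theorem. Apart from
closeness and $C\subset B$, nothing is assumed about the structure of $B$.

\begin{thm}\label{thm:intermediate}
Let $C\subset D$ be $\mathrm{C}^*$-algebras on a separable Hilbert space, and
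let $A$ and $B$ be separable intermediate $\mathrm{C}^*$-subalgebras. Suppose
that $A$ is nuclear relative to $C$ with respect to a conditional expectation
$E:A\to C$ which extends to a ucp map $D\to C^{**}$. If
\[
\dcb(A,B)<1/\sqrt2 ,
\]
then $uAu^*=B$ for a unitary $u\in(A\cup B)''$, which can be chosen to commute
with a given finite subset of $C$ up to a given $\eps>0$. There is a universal
constant $\gamma_0>0$ such that the same conclusion holds if
$d(A,B)<\gamma_0$.
\end{thm}

\begin{proof}
Replace $D$ by $C^*(A,B)$, and combine Lemma \ref{lem:relative} with
Theorem \ref{thm:main}. The last assertion follows from
Lemma \ref{lem:bidual}.
\end{proof}

\begin{rem}
The extension of $E$ exists if $E$ is the restriction of a conditional
expectation $D\to C$, as in \cite{IW}. It exists if $C$ has the WEP, by
Arveson's extension theorem. It also exists if $A$ or $B$ is the range of a
conditional expectation on $D$: Lemma \ref{lem:expectation} then gives a weak
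expectation onto $A$, which we compose with $E^{**}$. In view of
Example \ref{exam}, the theorem thus contains the unitary equivalence proved in
\cite{CSSWW} for unital nuclear algebras and in \cite{Ino} for crossed
products, with the threshold $1/\sqrt2$ in the complete distance. We do not
know whether this threshold is optimal. For finite index, \cite{IW} and
\cite{Di} give more, namely a unitary near $1$. That is impossible in our
generality, by Johnson's example \cite{Jo}.
\end{rem}

The next corollary needs no common subalgebra. Every separable C$^*$-algebra
embeds into a separable one with the WEP, so it covers many algebras which are
not even exact.

\begin{cor}\label{cor:wep}
Let $A$ and $B$ be separable $\mathrm{C}^*$-algebras on a separable Hilbert
space $H$, and suppose that $A$ has the WEP. If
\[
d\bigl(A\otimes C^*(\mathbb{F}_\infty),\,B\otimes C^*(\mathbb{F}_\infty)\bigr)<1,
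\]
then $uAu^*=B$ for a unitary $u$ on $H$.
\end{cor}

\begin{proof}
By Lemmas \ref{lem:free} and \ref{lem:expectation}, Theorem \ref{thm:main}
applies with $D=B(H)$.
\end{proof}

In the presence of traces, Christensen's $\|\cdot\|_2$-averaging \cite{Ch2}
moves an element into a commutant without any amenability. We finish by using
it in place of the hypothesis on $\delta_D$. For a C$^*$-algebra $Z$ put
$\|z\|_2=\sup_\tau\tau(z^*z)^{1/2}$, where $\tau$ runs over the tracial states.
The \emph{uniform tracial completion} $\overline Z$ is the C$^*$-algebra of
bounded $\|\cdot\|_2$-Cauchy sequences modulo the null sequences (see
\cite{TC}). It is zero if there is no trace. For a filter $\cF$, let $Z^\cF$
be the algebra of bounded families modulo those with $\lim_\cF\|z_i\|_2=0$.
Every $*$-homomorphism is $\|\cdot\|_2$-contractive and so induces a map of
these algebras. There are natural $*$-homomorphisms $Z_\cF\to Z^\cF$ and
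$(Z^\cF)^\cG\to Z^{\cG\cF}$, the latter because limits of traces are traces.

\begin{lemma}\label{lem:minimax}
Let a group $G$ act linearly on a vector space, preserving a non-empty convex
set $K$. Let $Q_\tau$ be $G$-invariant positive semidefinite quadratic forms,
indexed by a compact convex set, such that $\tau\mapsto Q_\tau(x)$ is
continuous and affine for each $x$. Then for every finite $S\subset G$ and
$\eps>0$ there is $k\in K$ with $Q_\tau(gk-k)<\eps$ for all $g\in S$ and all
$\tau$.
\end{lemma}

\begin{proof}
The function $f(k,\tau)=\sum_{g\in S}Q_\tau(gk-k)$ is convex in $k$, and
continuous and affine in $\tau$. Since
$Q_\tau(gk-k)=4Q_\tau(k)-4Q_\tau(\frac12(gk+k))$, a minimizing sequence for
$Q_\tau$ on $K$ shows that $\inf_kf(k,\tau)=0$. Ky Fan's minimax theorem gives
$\inf_k\sup_\tau f(k,\tau)=0$.
\end{proof}

\begin{thm}\label{thm:trace}
There is a universal constant $\gamma_1>0$ such that any separable
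$\mathrm{C}^*$-algebras $A$ and $B$ with $d(A,B)<\gamma_1$ have isomorphic
uniform tracial completions.
\end{thm}

\begin{proof}
By Lemma \ref{lem:bidual} we may assume that $A$ and $B$ lie in a von Neumann
algebra which is the bidual of both, and that $\gamma=d(A,B)<1/100$. Put
$D=C^*(A,B)$. The inclusion of $D$ into this bidual is a weak expectation onto
$A$ and onto $B$. Every trace of $A$ or $B$ extends to the bidual and hence to
$D$. So the seminorm $\|\cdot\|_2$ of $D$ restricts to those of $A$ and $B$,
and $\overline A,\overline B\subset\overline D$. We may assume that traces
exist. We use the estimates for polar parts and close projections in
\cite[Lemma 2.2]{IW}.

First let $\rho_1,\rho_2:A\to Z$ be $*$-homomorphisms with
$\|\rho_1-\rho_2\|\le r<1$. Let $U(A)$ act on $Z$ by
$k\mapsto\rho_2(v)k\rho_1(v)^*$. Apply Lemma \ref{lem:minimax} to the convex
hull of the orbit of $1$, with $Q_\tau(k)=\tau(k^*k)$. We get a filter $\cF$
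and an intertwiner $k\in Z^\cF$ with $\|k-1\|\le r$. Taking polar parts, we
conclude:
\begin{enumerate}
\item[$(*)$] $\rho_1$ and $\rho_2$ are conjugate in $Z^\cF$ by a family of
unitaries within $\sqrt2\,r$ of $1$.
\end{enumerate}
If $Z$ is itself of the form $Y^\cG$, we map $k$ to $Y^{\cF\cG}$ and lift it
before taking polar parts. The unitaries then lie in $Y$.

Next take $\Phi:D\to Z=B_{\cF_0}$ from Lemma \ref{lem:convex}(2), with its
Stinespring module $X$ and vector $\eta$, and put $q=\eta\eta^*$. Since $\Phi$
fixes $B$ and $q$ commutes with $B$, we have
$\|\Phi(a)-a\|\le2\gamma\|a\|$ in $D_{\cF_0}$ for $a\in A$, and
$\|vqv^*-q\|\le2\gamma$ for $v\in U(A)$. A tracial state $\tau$ of $Z$ defines
a trace $\mathrm{Tr}_\tau(\zeta\zeta'^*)=\tau(\ip{\zeta'}\zeta)$ on the finite
rank operators on $X$. Write $|x|_\tau^2=\mathrm{Tr}_\tau(x^*x)$. Let
$S\subset U(A)$ be finite and $\eps>0$. Lemma \ref{lem:minimax} gives $k$ in
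the convex hull of $\{vqv^*:v\in U(A)\}$ with $|[k,v]|_\tau<\eps$ for all
$v\in S$ and all $\tau$.

The spectrum of $k$ lies in $[0,2\gamma]\cup[1-2\gamma,1]$, and
$p=\chi_{[1-2\gamma,1]}(k)$ satisfies $\|p-q\|\le4\gamma$. Hence $p=\xi\xi^*$
for a unit vector $\xi$ with $\|\xi-\eta\|\le6\gamma$. The ucp map
$\phi_0(a)=\ip\xi{a\xi}$ satisfies $\|\phi_0(a)-a\|\le14\gamma\|a\|$ on $A$.
For $v\in S$ put $m=pv(1-p)$. Then $km-mk=p[k,v](1-p)$, so
$(1-4\gamma)|m|_\tau<\eps$, and
\[
\tau(1-\phi_0(v)\phi_0(v)^*)=|m|_\tau^2<4\eps^2 .
\]
As $(S,\eps)$ varies, these maps define a ucp map $\phi:A\to B^\cF$, for an
iterated filter $\cF$, which takes unitaries to unitaries. So $\phi$ is a
$*$-homomorphism, within $14\gamma$ of the inclusion $A\to D^\cF$.

By $(*)$, after iterating the filter again, $\phi(a)=(x_iax_i^*)_i$ for
unitaries $x_i\in D$ with $\|x_i-1\|\le20\gamma$. Symmetrically, there is
$\psi:B\to A^\cG$ implemented by unitaries $w_j\in D$ with
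$\|w_j-1\|\le20\gamma$. The composite $(\Ad w_jx_i)_{i,j}:A\to A^{\cF\cG}$ is
within $80\gamma<1$ of the inclusion, so $(*)$ applies to it, and likewise to
the other composite. Therefore (a), (b) and (b$'$) in the proof of
Theorem \ref{thm:main} hold with $\|\cdot\|_2$ in place of the norm, with
$z\in U(A)$ and $z'\in U(B)$, and without the conditions on vectors. The
approximants in (a) can be taken of norm at most $\|a\|$ and $\|b\|$.

The induction in that proof now produces unitaries $U_n,V_n\in D$ satisfying
$(1_n)$, $(2_n)$ and \eqref{eq:cauchy} for $\|\cdot\|_2$, again without
vectors. The limits $\alpha(a)=\lim U_naU_n^*$ and $\beta(b)=\lim V_n^*bV_n$
define $\|\cdot\|_2$-isometric $*$-homomorphisms
$\alpha:\overline A\to\overline B$ and $\beta:\overline B\to\overline A$. If
$a\in F_n$ and $b\in G_n$ satisfy $\|U_naU_n^*-b\|_2<\eps_n$, then
$\|V_n^*bV_n-a\|_2<2\eps_n$, and so
\[
\|\alpha(a)-b\|_2\le9\eps_n,\qquad\|\beta(b)-a\|_2\le10\eps_n .
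\]
Letting $n\to\infty$ gives $\beta\circ\alpha=\mathrm{id}$. In the same way
$\alpha\circ\beta=\mathrm{id}$.
\end{proof}

\end{document}
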